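\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sC{{\cal C}}
\def\sD{{\cal D}}
\def\sL{{\cal L}}
\def\bB{{\mathbb B}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wh{\widehat}

\begin{document}

\title{\Large\bf A short proof of the probabilistic representation\\
for time fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.-Q. Chen proved that a bounded strongly continuous semigroup, time-changed by
an inverse subordinator with or without drift, gives the unique strong solution
of a time fractional equation. We prove the full theorem in about a page.
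Existence and uniqueness are the two directions of one identity between Laplace
transforms. In the presence of a drift, continuous differentiability in time
follows by differentiating under one integral sign. The same identity also gives
uniqueness on bounded time intervals.
\end{abstract}

\section{Introduction}

Equations with a fractional derivative in time describe particles whose motion
is interrupted by long periods of rest. The basic example is
$\partial_t^\beta u=\Delta u$, where $\partial^\beta_t$ is the Caputo derivative
of order $\beta\in(0,1)$. By the work of Baeumer, Meerschaert and Scheffler
\cite{BM, MS04}, it is solved by running a Brownian motion on the clock of an
inverse $\beta$-stable subordinator. Chen \cite{C} extended this representation
to derivatives with a general memory kernel $w$,
\begin{equation}\label{e:1.1}
\partial^w_t v(t)=\frac{d}{dt}I^w_t(v),\qquad
I^w_t(v):=\int_0^t w(t-s)\,(v(s)-v(0))\,ds,
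\end{equation}
and to their mixtures with the ordinary derivative. The Caputo derivative
corresponds to $w(s)=s^{-\beta}/\Gamma(1-\beta)$.

The setting is as follows. Fix $\kappa\geq0$ and a measure $\mu$ on $(0,\infty)$
with $\mu(0,\infty)=\infty$ and $\int(1\wedge x)\,\mu(dx)<\infty$. Let
$S=\{S_r;r\geq0\}$ be the subordinator with drift $\kappa$ and L\'evy measure
$\mu$, so that for $\lambda>0$,
\begin{equation}\label{e:1.2}
\E\big[e^{-\lambda S_r}\big]=e^{-r\phi(\lambda)},\qquad
\phi(\lambda)=\kappa\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\mu(dx).
\end{equation}
Put $w(x)=\mu(x,\infty)$ and $E_t=\inf\{r>0:S_r>t\}$. Let $X$ be a strong Markov
process independent of $S$. Assume that its transition semigroup is uniformly
bounded and strongly continuous on a Banach space $\bB$ of functions, such as
$C_\infty$ or $L^p$, and let $(\sL,\sD(\sL))$ be its generator there.

Our purpose is to give a simpler proof of the following theorem.

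\begin{thm}[Chen \cite{C}]\label{T:1.1}
For $f\in\sD(\sL)$, the equation
\begin{equation}\label{e:1.3}
(\kappa\partial_t+\partial^w_t)u=\sL u,\qquad u(0,\cdot)=f,
\end{equation}
has exactly one strong solution in $\bB$, namely $u(t,x)=\E_x[f(X_{E_t})]$.
\end{thm}

The precise statement, for semigroups on arbitrary Banach spaces, is Theorem
\ref{T:2.2} below. It consists of \cite[Theorem 2.3]{C} together with the
stronger regularity assertion that Chen added after publication
\cite[Section 4]{C}.

Here is the idea. Integrate \eqref{e:1.3} once in time, and let $R_v$ be the
difference of the two sides when an arbitrary trial function $v$ is inserted.
Writing a hat for the Laplace transform, we show that
$$
\lambda\wh R_v(\lambda)
=(\phi(\lambda)-\sL)\big(\wh v(\lambda)-\wh u(\lambda)\big).
$$
Since $\phi(\lambda)-\sL$ is invertible, $R_v=0$ if and only if $v=u$. The
argument needs no density or distribution formula for $S_r$ or $E_t$, no
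Stieltjes integration by parts, no analytic continuation and no prior
differentiability of $u$. The Laplace transform is a standard tool for this
equation, and the transform of $u$ is well known. What we contribute is the
reduction of the whole theorem to this identity and one application of Fubini's
theorem. Remark \ref{R:2.3} compares the proof with earlier ones.

Section 2 contains the complete proof. In Section 3, which is not needed for
it, we use the same identity to remove the boundedness assumption from the
uniqueness statement.

\section{Time fractional equations in Banach spaces}

Almost surely $S$ increases strictly from $0$ to $\infty$ (see
\cite[Chapter III]{Be}), so $t\mapsto E_t$ is finite and continuous with
$E_0=0$. If $\kappa>0$, then $|E_t-E_s|\leq|t-s|/\kappa$, because
$S_r-\kappa r$ is non-decreasing.

Let $(\bB,\|\cdot\|)$ be any Banach space. All vector-valued integrals are
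Bochner integrals. For a continuous $h:[0,\infty)\to\bB$ of at most linear
growth, set $\wh h(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\,dt$. The
uniqueness theorem for Laplace transforms \cite[Theorem 1.7.3]{ABHN} says that
$h=0$ if $\wh h(\lambda)=0$ for all $\lambda>0$.

\begin{lemma}\label{L:2.1}
Let $v:[0,\infty)\to\bB$ be bounded and continuous. Put $y(t)=v(t)-v(0)$ for
$t\geq0$ and $y(t)=0$ for $t<0$.
\begin{description}
\item{\rm (i)} The integral $J(t):=I^w_t(v)$ converges absolutely. The function
$J$ is continuous, has at most linear growth, vanishes at $0$, and satisfies
$\lambda\wh J(\lambda)=(\phi(\lambda)-\kappa\lambda)\,\wh y(\lambda)$.
\item{\rm (ii)} If $v$ is globally Lipschitz, then $J$ is continuously
differentiable on $[0,\infty)$, with
$J'(t)=\int_{(0,\infty)}(y(t)-y(t-x))\,\mu(dx)$.
\end{description}
\end{lemma}

\pf Let $Y(t)=\int_{-\infty}^t y(s)\,ds$. Since $w(t-s)=\mu\{x:s>t-x\}$,
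Fubini's theorem gives
\begin{equation}\label{e:2.1}
J(t)=\int_{(0,\infty)}\big(Y(t)-Y(t-x)\big)\,\mu(dx).
\end{equation}
Its use is justified by the bound
$\int_{t-x}^t\|y(s)\|\,ds\leq(1+t)(1\wedge x)\sup\|y\|$, which also gives the
absolute convergence, the growth and, by dominated convergence, the continuity
of $J$. Clearly $J(0)=0$. The integrand in \eqref{e:2.1} has Laplace transform
$(1-e^{-\lambda x})\,\wh y(\lambda)/\lambda$. Integrating this against $\mu$
proves (i).

If $y$ is Lipschitz as well as bounded, then
$\|y(t)-y(t-x)\|\leq c\,(1\wedge x)$ for all $t$ and $x>0$. So we may
differentiate \eqref{e:2.1} under the integral sign, and the derivative is
continuous by dominated convergence. \qed

Now let $\{T_r;r\geq0\}$ be a strongly continuous semigroup on $\bB$ with
generator $(\sL,\sD(\sL))$ and $M:=\sup_r\|T_r\|<\infty$. We use the following
textbook facts \cite[Chapter 1]{Pa}.
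\begin{itemize}
\item The space $\sD(\sL)$ is complete in the graph norm $\|g\|+\|\sL g\|$.
\item For $g\in\sD(\sL)$ we have $T_rg\in\sD(\sL)$, $\sL T_rg=T_r\sL g$ and
$T_rg-g=\int_0^rT_s\sL g\,ds$.
\item For $\alpha>0$, the operator $\alpha-\sL:\sD(\sL)\to\bB$ is a bijection
with inverse $G_\alpha=\int_0^\infty e^{-\alpha r}T_r\,dr$.
\end{itemize}
We always give $\sD(\sL)$ the graph norm. Then $\sL:\sD(\sL)\to\bB$ is bounded,
and so it commutes with integrals taken in $\sD(\sL)$.

Theorem \ref{T:1.1} is the case $T_rf(x)=\E_x[f(X_r)]$ of the next theorem.
Indeed, the independence of $X$ and $S$ gives
$\E_x[f(X_{E_t})]=\int T_rf(x)\,\P(E_t\in dr)$.

\begin{thm}\label{T:2.2}
Let $f\in\sD(\sL)$ and $u(t):=\E[T_{E_t}f]$. There is exactly one function
$v:[0,\infty)\to\bB$ with the following two properties, and it is $v=u$.
\begin{description}
\item{\rm (i)} $v(0)=f$, $v(t)\in\sD(\sL)$ for all $t\geq0$, and $v$ and $\sL v$
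are bounded and continuous in $\bB$.
\item{\rm (ii)} For each $t>0$, the integral $I^w_t(v)$ converges absolutely
and, in the norm of $\bB$,
$$
\lim_{\delta\to0}\frac1\delta\Big(\kappa\,(v(t+\delta)-v(t))
+I^w_{t+\delta}(v)-I^w_t(v)\Big)=\sL v(t).
$$
\end{description}
If $\kappa>0$, then $u$ is globally Lipschitz in $\bB$. Moreover, $\partial_tu$
and $\partial^w_tu$ then exist separately, are continuous in $\bB$ on
$[0,\infty)$, and satisfy $\kappa\partial_tu+\partial^w_tu=\sL u$.
\end{thm}

\pf (a) (Existence and uniqueness) Let $\sC$ be the set of functions satisfying
(i), that is, of bounded continuous $v:[0,\infty)\to\sD(\sL)$ with $v(0)=f$.
The map $r\mapsto T_rf$ belongs to $\sC$, and $t\mapsto E_t$ is continuous with
$E_0=0$. Hence $u\in\sC$ by bounded convergence.

The set $\{r\geq0:S_r\leq t\}$ is an interval with endpoints $0$ and $E_t$, so
\begin{equation}\label{e:2.2}
T_{E_t}f-f=\int_0^{E_t}T_r\sL f\,dr
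=\int_0^\infty 1_{\{S_r\leq t\}}\,T_r\sL f\,dr .
\end{equation}
Fix $\lambda>0$ and write $\phi$ for $\phi(\lambda)>0$. Multiply \eqref{e:2.2}
by $\lambda e^{-\lambda t}$, integrate in $t$ and take expectations. By
\eqref{e:1.2},
\begin{equation}\label{e:2.3}
\lambda\wh u(\lambda)-f
=\int_0^\infty\E\big[e^{-\lambda S_r}\big]\,T_r\sL f\,dr=G_\phi\sL f .
\end{equation}
Fubini's theorem applies here, since the corresponding integral of norms is at
most $M\|\sL f\|/\phi$.

For any $v\in\sC$, define
$$
R_v(t):=\kappa\,(v(t)-f)+I^w_t(v)-\int_0^t\sL v(s)\,ds .
$$
By Lemma \ref{L:2.1}(i), $I^w_t(v)$ converges absolutely, and $R_v$ is
continuous and of at most linear growth with $R_v(0)=0$. As $\sL v$ is
continuous, property (ii) says that $R_v'=0$ on $(0,\infty)$. Thus $v$ satisfies
(ii) if and only if $R_v=0$. Using Lemma \ref{L:2.1}(i) and then \eqref{e:2.3},
we obtain
\begin{align}
\lambda\wh R_v(\lambda)
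&=\phi\,\big(\wh v(\lambda)-f/\lambda\big)-\sL\wh v(\lambda)\nonumber\\
&=(\phi-\sL)\big(\wh v(\lambda)-f/\lambda\big)-\sL f/\lambda\nonumber\\
&=(\phi-\sL)\big(\wh v(\lambda)-\wh u(\lambda)\big).\label{e:2.4}
\end{align}
This holds for every $\lambda>0$, and $\phi-\sL$ is injective. By the uniqueness
theorem for Laplace transforms, $R_v=0$ if and only if $v=u$. The ``if'' is
existence and the ``only if'' is uniqueness.

\medskip

(b) (Regularity) Let $\kappa>0$. By \eqref{e:2.2},
$$
\|u(t)-u(s)\|\leq M\|\sL f\|\;\E|E_t-E_s|\leq\kappa^{-1}M\|\sL f\|\,|t-s| .
$$
So $t\mapsto I^w_t(u)$ is continuously differentiable by Lemma \ref{L:2.1}(ii).
Since $R_u=0$, the same is true of
$\kappa u(t)=\kappa f-I^w_t(u)+\int_0^t\sL u(s)\,ds$. Differentiating gives
$\kappa\partial_tu+\partial^w_tu=\sL u$. \qed

\begin{remark}\label{R:2.3}\rm
\begin{description}
\item{(i)} Chen \cite{C} proves existence by computing in the time variable. He
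first establishes an identity for the distribution function of $S_r-\kappa r$
outside a null set (his Lemma 2.1), deduces three integral relations (his
Corollary 2.2), and then evaluates both sides of the integrated equation by
Stieltjes integration by parts. All of this is dispensed with above. His
separate uniqueness argument, through the Laplace transform and the injectivity
of $\phi(\lambda)-\sL$, is the source of the ``only if'' in part (a).

The Lipschitz bound in part (b) is also his, as is the Marchaud-type formula in
Lemma \ref{L:2.1}(ii). In \cite[Section 4]{C} he verifies that formula by
estimating its left and right increments and then computing its primitive.
Here it is read off from \eqref{e:2.1}.

\item{(ii)} Formula \eqref{e:2.3} is equivalent to the known relation
$\lambda\wh u(\lambda)=\phi(\lambda)G_{\phi(\lambda)}f$. See \cite{BM} for
stable subordinators and \cite{MS08} for the scalar transform behind it.
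Several earlier proofs, for more special settings, rest on this relation.

Mijena and Nane \cite{MN} treat derivatives of distributed order. They also pass
through the integrated equation, and they use the density of $E_t$, analytic
continuation to a sector and an inversion formula. Toaldo \cite{T} allows a
drift. He assumes that $w$ is absolutely continuous, works with the densities of
$S_r$ and $E_t$, and places the derivative of $u$ inside the convolution.

The closest argument is that of Capitanelli and D'Ovidio \cite[Section 5]{CD}.
It concerns $\kappa=0$ and symmetric Feller processes in $L^2$. There the time
derivative is defined by its Laplace symbol, and uniqueness is argued
separately. Working with the continuous function $R_v$ is what lets us obtain
the derivative in (ii) of Theorem \ref{T:2.2}, in norm and at every $t>0$, with
no further step. For a recent survey of the subject see \cite{BT}; the
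comparisons made here do not extend to the proofs given there.

\item{(iii)} Characterizing the solutions of an integrated equation by their
Laplace transforms is a classical idea. For the ordinary Cauchy problem it is
\cite[Theorem 3.1.3]{ABHN}, which is the model for part (a). Pr\"uss \cite{Pr}
develops it for abstract Volterra equations, together with a general
subordination principle. We use none of these results.

\item{(iv)} The assumption $\mu(0,\infty)=\infty$ served only to make $S$
strictly increasing. The proof therefore also covers finite $\mu$ when
$\kappa>0$.
\end{description}
\end{remark}

\begin{example}\label{E:2.4}\rm
The regularity in part (b) does require a drift. Suppose that $\kappa=0$ and
that $u$ is globally Lipschitz. By Lemma \ref{L:2.1}(ii), $\partial^w_tu$ is
then continuous on $[0,\infty)$ and vanishes at $0$. Since
$\partial^w_tu=\sL u$, this forces $\sL f=0$, so $u\equiv f$ by \eqref{e:2.2}.
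Thus without drift no non-constant solution is globally Lipschitz. This is a
reason to integrate the equation before taking its transform.
\end{example}

\section{Uniqueness on bounded time intervals}

Identity \eqref{e:2.4} holds for every $v\in\sC$, whether or not it is a
solution. This allows us to localize uniqueness in time. Local uniqueness is
familiar for Volterra equations \cite[Chapter 1]{Pr}, and the argument below
follows the proof of Lyubich's uniqueness theorem in \cite[Section 4.1]{Pa}. It
uses \cite[Chapter 4, Lemma 1.1]{Pa}: if $h:[0,b]\to\bB$ is continuous and
$\sup_{n\geq1}\|\int_0^be^{ns}h(s)\,ds\|<\infty$, then $h=0$.

\begin{thm}\label{T:3.1}
Let $b>0$. Suppose that $v:[0,b]\to\sD(\sL)$ is continuous, that $v(0)=f$, and
that {\rm (ii)} of Theorem \ref{T:2.2} holds for $0<t<b$. Then
$v(t)=\E[T_{E_t}f]$ on $[0,b]$. In particular, the uniqueness in Theorem
\ref{T:2.2} holds without assuming that $v$ and $\sL v$ are bounded.
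\end{thm}

\pf Set $v(t)=v(b)$ for $t>b$, so that $v\in\sC$. The function $R_v$ vanishes on
$[0,b]$ and grows at most linearly. Hence
$\|\lambda\wh R_v(\lambda)\|\leq c_1e^{-\lambda b}$ for $\lambda\geq1$. Since
$\|G_{\phi(\lambda)}\|\leq M/\phi(1)$ for such $\lambda$, \eqref{e:2.4} gives
$\|\wh v(\lambda)-\wh u(\lambda)\|\leq c_2e^{-\lambda b}$. As $v-u$ is bounded,
the contribution of $[b,\infty)$ to its transform obeys a bound of the same
form. Therefore
$$
\sup_{\lambda\geq1}\Big\|\int_0^be^{\lambda(b-t)}(v(t)-u(t))\,dt\Big\|<\infty ,
$$
and the lemma quoted above applies to $h(s)=v(b-s)-u(b-s)$. \qed

\end{document}
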